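\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Eng}{\mathbb E}
\newcommand{\Heis}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\tmu}{\tilde\mu}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the quantum-classical correspondence and of the obstruction to dispersion on the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benedetto's theorems on the semiclassical measures of solutions to the Schr\"odinger equation on the Engel group: transport along the abnormal direction at the semiclassical time-scale, and an effective Schr\"odinger equation on the critical cones at the longer time-scale. Both are read off one formula, which expresses the measures through Euclidean Fourier coefficients. In this formula the evolution is a scalar phase, and the first two terms of its Taylor expansion give the two propagation laws. No symbolic calculus and no Fourier integral operator is needed. We also recover the obstructions to local smoothing and to Strichartz estimates, and we exclude the remaining pair of exponents $(2,14/5)$.
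\end{abstract}

\keywords{Engel group, semiclassical measures, second microlocalization, Strichartz estimates}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Engel group and its Schr\"odinger equation}
The Lie algebra of the Engel group $\Eng$ has a basis $X_1,\dots,X_4$ whose non-zero brackets are $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. We write $x=(x_1,x')\in\R\times\R^3$ for the point $\Exp(x_2X_2+x_3X_3+x_4X_4)\Exp(x_1X_1)$. Lebesgue measure is then a Haar measure, the dilations are $\hbar\cdot x=(\hbar x_1,\hbar x_2,\hbar^2x_3,\hbar^3x_4)$, and
\begin{equation}\label{eq:law}
xy=\bigl(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1y_2,\ x_4+y_4+x_1y_3+\tfrac12x_1^2y_2\bigr).
\end{equation}
With $\omega(c)=(1,c,c^2/2)$, the left-invariant fields $X_1,X_2$ and the flow of $X_2$ are
\begin{equation}\label{eq:flow}
X_1=\partial_{x_1},\qquad X_2=\omega(x_1)\cdot\nabla_{x'},\qquad x\Exp(tX_2)=(x_1,x'+t\omega(x_1)).
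\end{equation}
The integral curves of $X_2$ are the abnormal curves of $\Eng$. Every point is uniquely of the form $h\Exp(x_2X_2)$, with $h=(h_1,0,h_3,h_4)$ in the Heisenberg subgroup $\Heis=\{x_2=0\}$.

Let $\Delta_\Eng=X_1^2+X_2^2$, which is essentially self-adjoint on $C_c^\infty(\Eng)$. Given a bounded family $(\psi_0^\hbar)$ in $L^2(\Eng)$ and a time-scale $\tau\in\{1,2\}$, we study the solutions
\begin{equation}\label{eq:sch}
\psi^\hbar(t)=e^{it\hbar^{2-\tau}\Delta_\Eng}\psi_0^\hbar\qquad\text{of}\qquad i\hbar^\tau\partial_t\psi^\hbar=-\hbar^2\Delta_\Eng\psi^\hbar .
\end{equation}

\subsection{Generic representations and Montgomery operators}
Put $\R^*=\R\setminus\{0\}$ and $Z=\R^*\times\R$. The generic representations of $\Eng$ are indexed by $z=(\delta,\beta)\in Z$ and act on $L^2(\R)$ by
\[
\pi^z(x)\varphi(\xi)=e^{i\Lambda_z(\xi)\cdot x'}\varphi(\xi+x_1),\qquad \Lambda_z(\xi)=\bigl(\beta+\tfrac\delta2\xi^2,\ \delta\xi,\ \delta\bigr).
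\]
We regard $Z$ as a subset of the unitary dual $\widehat\Eng$. The other irreducible unitary representations are trivial on the centre $\Exp(\R X_4)$. The symbol of $-\Delta_\Eng$ at $\pi^z$ is
\[
H(z)=-\partial_\xi^2+\bigl(\beta+\tfrac\delta2\xi^2\bigr)^2 .
\]

We use the following standard facts on the Montgomery operators $H(1,\nu)$, $\nu\in\R$; see \cite{BBGL,HL}. They have compact resolvent and simple eigenvalues $0<\tmu_1(\nu)<\tmu_2(\nu)<\cdots$, which are smooth in $\nu$. Their normalized eigenfunctions $\tilde\varphi_n(\nu;\cdot)$ can be chosen continuous in $\nu$ with values in $L^2(\R)$, and they decay exponentially, locally uniformly in $\nu$. By scaling, the eigenvalues and eigenfunctions of $H(z)$ are
\begin{equation}\label{eq:scaling}
\mu_n(z)=\delta^{2/3}\tmu_n(\nu),\qquad \varphi_n(z;\xi)=|\delta|^{1/6}\tilde\varphi_n(\nu;|\delta|^{1/3}\xi),\qquad \nu=\beta\delta^{-1/3},
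\end{equation}
where cube roots are real. We denote by $\Pi_n(z)$ the orthogonal projector on $\varphi_n(z)$.

\subsection{Semiclassical measures}
The framework is that of Fermanian Kammerer and Fischer \cite{FF1,FF2,FF3}, as used in \cite{B}. The class $\cA_0$ consists of the symbols $\sigma(x,\pi)=\int\kappa_x(y)\pi(y)^*dy$ with $\kappa\in C_c^\infty(\Eng,\cS(\Eng))$. They are quantized by
\[
\Op_\hbar(\sigma)u(x)=\int_\Eng\kappa_x(y)\,u\bigl(x(\hbar\cdot y)^{-1}\bigr)\,dy .
\]
A \emph{time-averaged semiclassical measure} of \eqref{eq:sch} is a measurable family $t\mapsto\Gamma_td\gamma_t$ such that, along some sequence $\hbar\to0$,
\begin{equation}\label{eq:def}
\int_\R\theta(t)\bigl(\Op_\hbar(\sigma)\psi^\hbar(t),\psi^\hbar(t)\bigr)dt\longrightarrow\int_\R\theta(t)\int_{\Eng\times\widehat\Eng}\Tr(\sigma\Gamma_t)\,d\gamma_t\,dt
\end{equation}
for all $\theta\in L^1(\R)$ and $\sigma\in\cA_0$. Here the $\gamma_t$ are positive measures of uniformly bounded mass, and $\Gamma_t(x,\pi)$ is a non-negative operator of trace one on the space of $\pi$. Scalar products are linear in the first variable. A \emph{semiclassical measure} $\Gamma^0d\gamma^0$ of the data $(\psi_0^\hbar)$ is defined in the same way, without the time variable. Both objects exist after extraction of a subsequence. Their $n$-th modes are the measures on $\Eng\times Z$ given by
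\[
d\gamma_{n,t}=\Tr(\Pi_n\Gamma_t)\,d\gamma_t,\qquad d\gamma^0_n=\Tr(\Pi_n\Gamma^0)\,d\gamma^0 .
\]

\subsection{Quantum-classical correspondence}
The first result is Theorem 1.2 of \cite{B}, together with the remark that follows it there.

\begin{theorem}\label{thm:one}
Let $\tau=1$, let $\Gamma_td\gamma_t$ be a time-averaged semiclassical measure of \eqref{eq:sch}, and let $\Gamma^0d\gamma^0$ be a semiclassical measure of the data along a subsequence. For almost every $t$:
\begin{itemize}
\item[(i)] $\Gamma_t=\sum_{n\geq1}\Pi_n\Gamma_t\Pi_n$ holds $\gamma_t$-almost everywhere on $\Eng\times Z$;
\item[(ii)] for every $n$, the measure $\gamma_{n,t}$ is the image of $\gamma_n^0$ under the map
\[
\Phi_n^t(x,z)=\bigl(x\Exp(t\,\partial_\beta\mu_n(z)X_2),\,z\bigr).
\]
\end{itemize}
In particular $t\mapsto\gamma_{n,t}$ has a weakly continuous representative, and $(\partial_t+\partial_\beta\mu_nX_2)\gamma_{n,t}=0$ in the sense of distributions.
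\end{theorem}

\subsection{Second microlocalization}
For $\nu_0\in\R$, let $C_{\nu_0}=\Eng\times\{(\delta,\nu_0\delta^{1/3}):\delta\in\R^*\}$. By \eqref{eq:scaling}, the set $\{\partial_\beta\mu_n=0\}$ is the union of these cones over the critical points of $\tmu_n$. The second result contains Proposition 1.12 and Theorem 1.14 of \cite{B}.

\begin{theorem}\label{thm:two}
Let $\tau=2$ and let $\Gamma_td\gamma_t$ be a time-averaged semiclassical measure of \eqref{eq:sch}.
\begin{itemize}
\item[(i)] The conclusion of Theorem \ref{thm:one}(i) holds.
\item[(ii)] For every $n$ and almost every $t$, the measure $\gamma_{n,t}$ is supported in $\{\partial_\beta\mu_n=0\}$.
\item[(iii)] Let $\nu_0$ be a critical point of $\tmu_n$ with $\mu'':=\tmu_n''(\nu_0)\neq0$. After a further extraction, there are a finite positive measure $\gamma^2$ on $\Heis\times\R^*$ and a measurable field $\Gamma^2(h,\delta)$ of non-negative operators of trace one on $L^2(\R_{x_2})$, both depending only on the sequence of data, with the following property. Let $K_t(h,\delta;\cdot,\cdot)$ be the kernel of
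\[
\Gamma^2_t(h,\delta)=e^{it\frac{\mu''}2\partial_{x_2}^2}\,\Gamma^2(h,\delta)\,e^{-it\frac{\mu''}2\partial_{x_2}^2}.
\]
Then, for almost every $t$ and all $a\in C_0(\Eng\times Z)$,
\begin{equation}\label{eq:two}
\int_{C_{\nu_0}}a\,d\gamma_{n,t}=\int_{\Heis\times\R^*}\int_\R a\bigl(h\Exp(x_2X_2),\delta,\nu_0\delta^{1/3}\bigr)K_t(h,\delta;x_2,x_2)\,dx_2\,d\gamma^2(h,\delta).
\end{equation}
\end{itemize}
\end{theorem}

As usual, the diagonal of the kernel of $\sum_j\lambda_j(\cdot,g_j)g_j$ means $\sum_j\lambda_j|g_j|^2$. Thus $\gamma_{n,t}$ dominates the measure on the right of \eqref{eq:two}, and equals it when $\nu_0$ is the only critical point of $\tmu_n$.

\begin{remark}
Two signs differ from those printed in the arXiv version of \cite{B}, whose numbering we follow. The sign in our transport equation is the one in the weak formulation proved in \cite[Section 3.4]{B}. Our $\Gamma_t^2$ solves $i\partial_t\Gamma^2_t=[-\frac{\mu''}2\partial_{x_2}^2,\Gamma^2_t]$, which is the equation in \cite[Remark 1.15]{B}.
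\end{remark}

\subsection{Obstruction to dispersion}
\begin{theorem}\label{thm:three}
Let $T>0$ and let $\Omega\subset\Eng$ be a non-empty open set. None of the following estimates holds uniformly for $u\in C_c^\infty(\Eng)$:
\begin{itemize}
\item[(i)] $\|e^{it\Delta_\Eng}u\|_{L^q((0,T),L^p(\Omega))}\leq C\|u\|_{L^2}$, where $2<p\leq\infty$ and $1\leq q\leq\infty$;
\item[(ii)] $\|Ae^{it\Delta_\Eng}u\|_{L^2((0,T)\times\Omega)}\leq C\|u\|_{L^2}$, where $s>0$ and $A=|\Delta_\Eng|^{s/2}$ or $A=|X_2|^s$.
\end{itemize}
\end{theorem}

Point (ii) gives Theorems 1.17 and 1.18 of \cite{B}. Point (i) gives Proposition 1.16 of \cite{B}, and it also rules out the pair $(q,p)=(2,14/5)$, which that proposition leaves open.

\subsection{Earlier work and method}
Apart from this last point, the three theorems are due to Benedetto \cite{B}, and we know of no other proof. His argument commutes $\Delta_\Eng$ with pseudodifferential operators on $\Eng$. It requires the regularity of the projectors $\Pi_n$ under difference operators and two orders of correctors. For Theorem \ref{thm:two} it also requires a two-microlocal calculus, Fourier integral operators from $\Heis\times\R$ to $\Eng$, and the analysis of a measure at infinity.

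We replace all of this by Proposition \ref{prop:key}. The Euclidean Fourier transform in $x'$, followed by an expansion in eigenfunctions, diagonalizes $\Delta_\Eng$, and it turns multiplication by $e^{ik\cdot x'}$ into a shift of the frequency by $k$. At high frequency, this shift does not mix the modes, and its only relevant effect is to add $k\cdot\omega(x_1)$ to $\beta$. The theorems then follow from Taylor's formula and the Riemann--Lebesgue lemma.

Several ingredients are borrowed. The reduction to quartic oscillators is classical: see \cite{Mon,CL} for the Martinet distribution and \cite{BBGL} for the Engel group. Our coordinates are also those of \cite{HY}. Computing time-averaged Wigner distributions in Fourier variables, and describing their resonant part by an operator-valued measure, is the method of Maci\`a \cite{Mac} on the torus. Chabu, Fermanian Kammerer and Maci\`a \cite{CFM1,CFM2} obtained Heisenberg equations at the critical points of Euclidean dispersion relations and Bloch bands, and used them to obstruct smoothing estimates. The test family in Section \ref{sec:obs} is a variant of the one in \cite{B}.

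No result of \cite{B} is used. Our method relies on exact diagonalization, so it does not allow for a potential, and we do not revisit the wave packet expansion of \cite{B}. Theorems \ref{thm:one} and \ref{thm:two} concern generic representations, as do the statements in the introduction of \cite{B}. The restatement of Theorem \ref{thm:one} in \cite[Section 3.3]{B} adds a propagation law on the rest of the dual. We do not claim that law, and Appendix \ref{app} shows that it fails as stated.

\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the Fourier variables. Section \ref{sec:key} proves the main formula and Theorem \ref{thm:one}. Sections \ref{sec:second} and \ref{sec:obs} prove Theorems \ref{thm:two} and \ref{thm:three}.

\section{Preliminaries on the Fourier variables}\label{sec:prelim}

\subsection{Decomposition into modes}
For $u\in L^2(\Eng)$, let $\tilde u(\eta)\in L^2(\R_{x_1})$ be the unitary Fourier transform of $u$ in $x'$, where $\eta=(\eta_2,\eta_3,\eta_4)$. For $\eta_4\neq0$ we set
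\[
\delta(\eta)=\eta_4,\qquad c(\eta)=-\frac{\eta_3}{\eta_4},\qquad\beta(\eta)=\eta_2-\frac{\eta_3^2}{2\eta_4},\qquad z_\hbar(\eta)=(\hbar^3\delta,\hbar\beta).
\]
These are the quantities obtained by completing the square:
\begin{equation}\label{eq:square}
\eta\cdot\omega(x_1)=\beta+\tfrac\delta2(x_1-c)^2 .
\end{equation}
Let $U_\eta^\hbar$ be the unitary operator $U_\eta^\hbar\varphi(x_1)=\hbar^{-1/2}\varphi((x_1-c)/\hbar)$. By \eqref{eq:law} and \eqref{eq:square}, the right translation $u\mapsto u(\cdot\,y)$ sends $\tilde u(\eta)(x_1)$ to $e^{i\Lambda_{(\delta,\beta)}(x_1-c)\cdot y'}\tilde u(\eta)(x_1+y_1)$. Hence
\begin{equation}\label{eq:right}
\text{right translation by $\hbar\cdot y$ acts on $\tilde u(\eta)$ as }\ U_\eta^\hbar\,\pi^{z_\hbar(\eta)}(y)\,(U_\eta^\hbar)^{-1}.
\end{equation}
Likewise, $-\hbar^2\Delta_\Eng$ acts on $\tilde u(\eta)$ as $U_\eta^\hbar H(z_\hbar(\eta))(U_\eta^\hbar)^{-1}$. Define
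\[
e_n(\eta)=U_\eta^\hbar\varphi_n(z_\hbar(\eta)),\qquad E_n(\eta)=\hbar^{-2}\mu_n(z_\hbar(\eta)),\qquad u_n(\eta)=(\tilde u(\eta),e_n(\eta)).
\]
By \eqref{eq:scaling}, none of these depends on $\hbar$. The map $u\mapsto(u_n)_{n\geq1}$ is unitary from $L^2(\Eng)$ onto $\bigoplus_nL^2(\R^3)$, and
\begin{equation}\label{eq:evol}
(e^{it\Delta_\Eng}u)_n=e^{-itE_n}u_n .
\end{equation}

\subsection{Test operators}
Given a bounded field $B$ of operators on $L^2(\R)$ indexed by $Z$, let $M_\hbar(B)$ act on $\tilde u(\eta)$ as $U_\eta^\hbar B(z_\hbar(\eta))(U_\eta^\hbar)^{-1}$. Its norm is at most $\sup\|B\|$.

\begin{lemma}\label{lem:test}
Let $a\in C_0(\Eng)$, and let $B$ be a continuous compactly supported map from $Z$ to the Hilbert--Schmidt operators. Then, for $\theta\in L^1(\R)$,
\[
\int\theta(t)\bigl(aM_\hbar(B)\psi^\hbar(t),\psi^\hbar(t)\bigr)dt\longrightarrow\int\theta(t)\int_{\Eng\times Z}a\Tr(B\Gamma_t)\,d\gamma_t\,dt .
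\]
The analogous statement holds for $\psi_0^\hbar$ and $\Gamma^0d\gamma^0$.
\end{lemma}

\begin{proof}
Both sides are bounded by $C\sup|a|\sup\|B\|$. By density, we may assume that $a\in C_c^\infty(\Eng)$ and that the integral kernel $B(z;\xi,\xi')$ belongs to $C_c^\infty(Z\times\R^2)$.

For $\kappa\in\cS(\Eng)$, the operator $\hat\kappa(\pi^z)=\int\kappa(y)\pi^z(y)^*dy$ has kernel $(2\pi)^{3/2}\tilde\kappa(\Lambda_z(\xi'))(\xi-\xi')$. The map $(z,\xi,\xi')\mapsto(\Lambda_z(\xi'),\xi-\xi')$ is a diffeomorphism from $Z\times\R^2$ onto $\{\eta_4\neq0\}\times\R$. So $B(z)=\hat\kappa(\pi^z)$ for some $\kappa$ with $\tilde\kappa\in C_c^\infty(\{\eta_4\neq0\}\times\R)$. This $\kappa$ is a Schwartz function and $\int\kappa\,dy_4=0$, so $\hat\kappa$ vanishes on the non-generic representations. Finally $a\hat\kappa\in\cA_0$, and $\Op_\hbar(a\hat\kappa)=aM_\hbar(B)$ by \eqref{eq:right}. The claim is now \eqref{eq:def}.
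\end{proof}

\subsection{Shifting the frequency}
For $k=(k_2,k_3,k_4)\in\R^3$ we write
\[
\rho=k\cdot\omega(c(\eta)),\qquad S_{mn}(\eta,k)=E_m(\eta+k)-E_n(\eta).
\]

\begin{lemma}\label{lem:shift}
Suppose that $k$ and $c=c(\eta)$ stay bounded and that $z=z_\hbar(\eta)$ stays in a compact subset of $Z$. Then, uniformly as $\hbar\to0$,
\begin{gather}
c(\eta+k)=c+O(\hbar^3),\qquad \beta(\eta+k)=\beta(\eta)+\rho+O(\hbar^3),\label{eq:shift}\\
S_{nn}(\eta,k)=\hbar^{-1}\rho\,\partial_\beta\mu_n(z)+\tfrac12\rho^2\,\partial_\beta^2\mu_n(z)+O(\hbar).\label{eq:phase}
\end{gather}
The remainders in \eqref{eq:shift} do not depend on $\eta_2$ or $k_2$.
\end{lemma}

\begin{proof}
Direct computation gives
\[
c(\eta+k)=c-\frac{k_3+ck_4}{\eta_4+k_4},\qquad\beta(\eta+k)=\beta(\eta)+\rho-\frac{(k_3+ck_4)^2}{2(\eta_4+k_4)} .
\]
Since $|\eta_4|$ is of order $\hbar^{-3}$, this proves \eqref{eq:shift}. It follows that $z_\hbar(\eta+k)=z+(0,\hbar\rho)+O(\hbar^3)$, and \eqref{eq:phase} is Taylor's formula for $\hbar^{-2}\mu_n$ at $z$.
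\end{proof}

\section{Semiclassical measures in Fourier variables}\label{sec:key}

\subsection{The main formula}
For a bounded measurable function $F(\eta,k)$ vanishing for $|k|>L$, put
\[
Q_{mn}(F;u)=\iint F(\eta,k)\,u_n(\eta)\,\overline{u_m(\eta+k)}\,d\eta\,dk .
\]
The Cauchy--Schwarz inequality for the measure $|F|\,d\eta\,dk$ gives
\begin{equation}\label{eq:CS}
|Q_{mn}(F;u)|\leq C_L\Bigl(\sup_\eta\int|F|\,dk\Bigr)^{1/2}(\sup|F|)^{1/2}\,\|u\|^2\leq C_L'\sup|F|\,\|u\|^2 .
\end{equation}
An \emph{amplitude} is a function $f\in C_c(\R\times\R^3\times Z)$. We associate with it
\[
f_\hbar(\eta,k)=f(c(\eta),k,z_\hbar(\eta)),\qquad a_f(x,z)=\int f(x_1,k,z)\,e^{ik\cdot x'}dk .
\]
Lemma \ref{lem:shift} applies on the support of $f_\hbar$. If $O\subset Z$ is open, the functions $a_f$ with $f$ supported over $O$ are dense in $C_0(\Eng\times O)$. Testing against the products $\theta(t)a_f$ therefore determines a bounded family of measures on $\Eng\times O$ for almost every $t$.

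\begin{proposition}\label{prop:key}
For every amplitude $f$, all $m,n\geq1$ and all $\theta\in L^1(\R)$,
\[
\int\theta(t)\,Q_{mn}(f_\hbar;\psi^\hbar(t))\,dt\longrightarrow\int\theta(t)\int_{\Eng\times Z}a_f\,(\Gamma_t\varphi_m,\varphi_n)\,d\gamma_t\,dt .
\]
The analogous statement holds for $\psi_0^\hbar$ and $\Gamma^0d\gamma^0$.
\end{proposition}

\begin{proof}
By \eqref{eq:CS}, both sides are continuous, uniformly in $\hbar$, under uniform convergence of amplitudes supported in a fixed compact set. So we may take $f=f_1(c)f_2(k)f_3(z)$. Let
\[
a(x)=f_1(x_1)\int f_2(k)e^{ik\cdot x'}dk,\qquad B(z)=f_3(z)\,(\cdot,\varphi_n(z))\,\varphi_m(z).
\]
Then $a\Tr(B\Gamma_t)=a_f(\Gamma_t\varphi_m,\varphi_n)$. By Lemma \ref{lem:test}, it suffices to show that
\[
(aM_\hbar(B)u,u)=Q_{mn}(f_\hbar;u)+o(1)\|u\|^2
\]
uniformly in $u$. Plancherel's formula gives
\[
(aM_\hbar(B)u,u)=\iint f_2(k)f_3(z_\hbar(\eta))\,u_n(\eta)\,\bigl(f_1e_m(\eta),\tilde u(\eta+k)\bigr)\,d\eta\,dk .
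\]
Replacing the function $f_1e_m(\eta)$ of $x_1$ by $f_1(c)\,e_m(\eta+k)$, where $c=c(\eta)$, turns the right side into $Q_{mn}(f_\hbar;u)$. It remains to see that
\[
\|(f_1-f_1(c))\,e_m(\eta)\|+|f_1(c)|\,\|e_m(\eta)-e_m(\eta+k)\|\longrightarrow0,
\]
uniformly for $k\in\supp f_2$ and $z=z_\hbar(\eta)\in\supp f_3$.

The first term is the $L^2_\xi$ norm of $(f_1(c+\hbar\xi)-f_1(c))\varphi_m(z;\xi)$. It tends to zero uniformly, because $f_1$ is bounded and uniformly continuous and $\varphi_m(\supp f_3)$ is compact in $L^2(\R)$. In the second term we may assume $c\in\supp f_1$. Then \eqref{eq:shift} shows that $(U^\hbar_\eta)^{-1}e_m(\eta+k)$ is a translate by $O(\hbar^2)$ of $\varphi_m(z+O(\hbar))$. It is therefore uniformly close to $\varphi_m(z)=(U^\hbar_\eta)^{-1}e_m(\eta)$.
\end{proof}

The evolution enters this formula through a scalar phase. Indeed, by \eqref{eq:evol},
\begin{align}
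Q_{mn}(F;\psi^\hbar(t))&=Q_{mn}\bigl(e^{it\hbar^{2-\tau}S_{mn}}F;\psi_0^\hbar\bigr),\label{eq:time}\\
\int\theta(t)\,Q_{mn}(F;\psi^\hbar(t))\,dt&=Q_{mn}\bigl(\check\theta(\hbar^{2-\tau}S_{mn})F;\psi_0^\hbar\bigr),\label{eq:average}
\end{align}
where $\check\theta(r)=\int\theta(t)e^{itr}dt$ is bounded and tends to zero at infinity.

\subsection{Proof of Theorems \ref{thm:one}(i) and \ref{thm:two}(i)}
Let $m\neq n$. The eigenvalues are simple and $z_\hbar(\eta+k)=z_\hbar(\eta)+O(\hbar)$, so $|S_{mn}|\geq\hbar^{-2}/C$ on the support of $f_\hbar$ for small $\hbar$. Hence $\check\theta(\hbar^{2-\tau}S_{mn})f_\hbar\to0$ uniformly. By \eqref{eq:average}, \eqref{eq:CS} and Proposition \ref{prop:key}, for almost every $t$ we have $(\Gamma_t\varphi_m,\varphi_n)=0$ $\gamma_t$-almost everywhere on $\Eng\times Z$. \qed

\subsection{Proof of Theorem \ref{thm:one}(ii)}
Given an amplitude $f$ and a time $t$, consider the amplitude
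\[
f^t(c,k,z)=e^{it\,\partial_\beta\mu_n(z)\,k\cdot\omega(c)}f(c,k,z).
\]
By \eqref{eq:flow}, $a_{f^t}=a_f\circ\Phi_n^t$. By \eqref{eq:phase}, $e^{it\hbar S_{nn}}f_\hbar=(f^t)_\hbar+O(\hbar|t|)$. So \eqref{eq:time}, \eqref{eq:CS} and Proposition \ref{prop:key} for the data give, for every $t$,
\[
Q_{nn}(f_\hbar;\psi^\hbar(t))=Q_{nn}((f^t)_\hbar;\psi_0^\hbar)+O(\hbar|t|)\longrightarrow\int a_f\circ\Phi^t_n\,d\gamma^0_n .
\]
Integrate against $\theta$, using dominated convergence, and compare with Proposition \ref{prop:key} for the solutions. This yields $\gamma_{n,t}=(\Phi_n^t)_*\gamma_n^0$ for almost every $t$. The transport equation follows because $\Phi_n^t$ is the flow of the divergence-free field $\partial_\beta\mu_nX_2$. \qed

\section{Second microlocalization on the critical cones}\label{sec:second}

In this section $\tau=2$ and $n$ is fixed.

\subsection{Escape of fast waves and proof of Theorem \ref{thm:two}(ii)}
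Let $V(\eta)=\hbar^{-1}\partial_\beta\mu_n(z_\hbar(\eta))$ be the group velocity. The next lemma proves the support condition, and it also disposes of the region at infinity in the second microlocalization.

\begin{lemma}\label{lem:fast}
Fix an amplitude $f$ and $\theta\in L^1(\R)$. There is a function $\epsilon(R)$, tending to zero as $R\to\infty$, such that for all small $\hbar$ and all $R>0$,
\[
\Bigl|\int\theta(t)\,Q_{nn}(F;\psi^\hbar(t))\,dt\Bigr|\leq\epsilon(R)
\]
whenever $|F|\leq|f_\hbar|$ and $F$ vanishes where $|V(\eta)|<R$.
\end{lemma}

\begin{proof}
Put $\Theta(r)=\sup_{|r'|\geq r}|\check\theta(r')|$. On the support of $F$, the variables $k$ and $\rho$ are bounded, and $|S_{nn}|\geq R|\rho|-C$ by \eqref{eq:phase}. For fixed $\eta,k_3,k_4$, the map $k_2\mapsto\rho$ is a translation. Therefore
\[
\sup_\eta\int|\check\theta(S_{nn})F|\,dk\leq C\int_{-C}^C\Theta(R|\rho|-C)\,d\rho .
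\]
The right side tends to zero by dominated convergence. Apply \eqref{eq:average} and the first inequality in \eqref{eq:CS}.
\end{proof}

If $f$ is supported over $\{\partial_\beta\mu_n\neq0\}$, then $|V|\geq1/(C\hbar)$ on the support of $f_\hbar$. Lemma \ref{lem:fast} and Proposition \ref{prop:key} give $\int\theta(t)\int a_f\,d\gamma_{n,t}\,dt=0$. This proves Theorem \ref{thm:two}(ii). \qed

\subsection{The second-microlocal measure of the data}
Write $\eta''=(\eta_3,\eta_4)$, and similarly $k''$ and $h''$. We replace $\eta_2$ by the variable
\[
\zeta(\eta)=\beta(\eta)-\nu_0\,\delta(\eta)^{1/3},
\]
and define $w^\hbar$ by $w^\hbar(\zeta(\eta),\eta'')=(\psi_0^\hbar)_n(\eta)$. For fixed $\eta''$ the map $\eta_2\mapsto\zeta$ is a translation, so $(w^\hbar)$ is bounded in $L^2(\R^3)$.

The pair $(\gamma^2,\Gamma^2)$ will be a Euclidean Wigner measure of this family, with operator values as in \cite{G}. We only need the basic compactness theorem for matrix-valued Wigner measures \cite[Section 1]{GMMP}, which reads as follows. Let $(v_j^\varepsilon)$, $1\leq j\leq N$, be bounded families in $L^2(\R^2)$. Along a subsequence $\varepsilon\to0$, there is a non-negative matrix $(M_{ij})$ of measures on $\R^2\times\R^2$ such that $M_{jj}$ has mass at most $\liminf\|v_j^\varepsilon\|^2$ and
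\begin{equation}\label{eq:wigner}
\bigl(b\,b'(-i\varepsilon\nabla)v_j^\varepsilon,v_i^\varepsilon\bigr)\longrightarrow\int b(h'')\,b'(p)\,dM_{ij}(h'',p),\qquad b,b'\in C_0(\R^2).
\end{equation}

A hat now denotes the unitary Euclidean Fourier transform. For $G\in C_c(\R\times\R^*\times\R^2\times\R^2)$ and $(h,\delta)\in\Heis\times\R^*$, let $A_G(h,\delta)$ be the operator on $L^2(\R_{x_2})$ defined by
\[
\widehat{A_G(h,\delta)g}\,(\zeta')=\iint G(h_1,\delta,k'';\zeta',\zeta)\,e^{ik''\cdot h''}\,\hat g(\zeta)\,dk''\,d\zeta .
\]

\begin{lemma}\label{lem:wigner}
After extraction, there are a finite positive measure $\gamma^2$ on $\Heis\times\R^*$ and a measurable field $\Gamma^2$ of non-negative operators of trace one on $L^2(\R_{x_2})$ such that, for all such $G$,
\[
\int G\Bigl(-\frac{\eta_3}{\eta_4},\hbar^3\eta_4,k'';\zeta',\zeta\Bigr)w^\hbar(\zeta,\eta'')\,\overline{w^\hbar(\zeta',\eta''+k'')}\,d\zeta\,d\zeta'd\eta''dk''\longrightarrow\int\Tr(A_G\Gamma^2)\,d\gamma^2 .
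\]
\end{lemma}

\begin{proof}
Take an orthonormal basis $(g_j)$ of $L^2(\R)$ and write $w^\hbar=\sum_j\hat g_j(\zeta)\,\hat v_j^\hbar(\eta'')$, so that $\sum_j\|v^\hbar_j\|^2\leq C$. By diagonal extraction, \eqref{eq:wigner} holds with $\varepsilon=\hbar^3$ for all $i,j$. The measure $\sum_jM_{jj}$ is finite by Fatou's lemma. We restrict all the measures to $\{p_4\neq0\}$, where $p=(p_3,p_4)$, and identify this set with $\Heis\times\R^*$ through $h_1=-p_3/p_4$ and $\delta=p_4$. Set
\[
\gamma^2=\sum_jM_{jj},\qquad(\Gamma^2g_i,g_j)=dM_{ij}/d\gamma^2 .
\]
Almost everywhere, this matrix is non-negative and has trace one, so it defines an operator $\Gamma^2$ as required.

For $G=G_1(c,\delta)\,G_2(k'')\,\hat g_i(\zeta')\,\overline{\hat g_j(\zeta)}$, with $G_1,G_2$ continuous and compactly supported, the asserted limit is \eqref{eq:wigner} with $b(h'')=\int G_2(k'')e^{ik''\cdot h''}dk''$ and $b'(p)=G_1(-p_3/p_4,p_4)$. In general, both sides are bounded by a constant times the norm
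\[
\int\sup_{c,\delta}\|G(c,\delta,k'';\cdot,\cdot)\|_{L^2(\R^2)}\,dk'' ,
\]
and every $G$ is a limit in this norm of finite sums of such products.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}(iii)}
Choose an open interval $I\ni\nu_0$ on which $|\tmu_n'(\nu)|\geq\frac12|\mu''|\,|\nu-\nu_0|$, and let $f$ be an amplitude supported over $O=\{\beta\delta^{-1/3}\in I\}$. By \eqref{eq:scaling},
\begin{equation}\label{eq:V}
|V(\eta)|\geq\tfrac12|\mu''|\,|\zeta(\eta)|\quad\text{on the support of }f_\hbar .
\end{equation}
Let $\chi\in C_c(\R,[0,1])$ equal $1$ on $[-1,1]$. We first compute the limit of $Q_{nn}(\chi(\zeta/R)f_\hbar;\psi^\hbar(t))$ for fixed $R$ and $t$.

Put $d=\hbar^3\eta_4$ and $\zeta'=\zeta(\eta+k)$. Consider a region where $c$, $k$ and $\zeta$ are bounded and $d$ stays in a compact subset of $\R^*$. There $z_\hbar(\eta)=(d,\nu_0d^{1/3}+\hbar\zeta)$. At the point $(d,\nu_0d^{1/3})$ we have $\partial_\beta\mu_n=0$ and $\partial_\beta^2\mu_n=\mu''$. Moreover $(\eta_4+k_4)^{1/3}-\eta_4^{1/3}=O(\hbar^2)$. Lemma \ref{lem:shift} therefore gives
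\begin{equation}\label{eq:quadratic}
\zeta'=\zeta+\rho+O(\hbar^2),\qquad S_{nn}=\mu''\bigl(\rho\zeta+\tfrac12\rho^2\bigr)+O(\hbar)=\tfrac{\mu''}2(\zeta'^2-\zeta^2)+O(\hbar).
\end{equation}
Since $k_2=\rho-ck_3-\frac12c^2k_4$ and $f$ is uniformly continuous, $e^{itS_{nn}}\chi(\zeta/R)f_\hbar$ differs by a uniform $o(1)$ from
\[
G(c,d,k'';\zeta',\zeta)=e^{it\frac{\mu''}2(\zeta'^2-\zeta^2)}\,\chi(\zeta/R)\,f\Bigl(c,\bigl(\zeta'-\zeta-ck_3-\tfrac12c^2k_4,\ k''\bigr),(d,\nu_0d^{1/3})\Bigr).
\]
Both functions are supported in a region of the above kind. For $G$, the bound on $k_2$ holds because the first remainder in \eqref{eq:quadratic} does not depend on $k_2$. The change of variables $(\eta_2,k_2)\mapsto(\zeta,\zeta')$ has Jacobian one. So \eqref{eq:time}, \eqref{eq:CS} and Lemma \ref{lem:wigner} give
\[
Q_{nn}\bigl(\chi(\zeta/R)f_\hbar;\psi^\hbar(t)\bigr)\longrightarrow\int\Tr(A_G\Gamma^2)\,d\gamma^2 .
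\]

We now identify $A_G$. By \eqref{eq:flow} and the substitution $\rho=k\cdot\omega(h_1)$, the function
\[
\mathbf a_{h,\delta}(x_2)=a_f\bigl(h\Exp(x_2X_2),\delta,\nu_0\delta^{1/3}\bigr)
\]
equals $\int N(\rho)e^{i\rho x_2}d\rho$, where
\[
N(\rho)=\int f\Bigl(h_1,\bigl(\rho-h_1k_3-\tfrac12h_1^2k_4,\ k''\bigr),(\delta,\nu_0\delta^{1/3})\Bigr)e^{ik''\cdot h''}dk'' .
\]
Multiplication by $\mathbf a_{h,\delta}$ thus has kernel $N(\zeta'-\zeta)$ on the Fourier side. With $D=-i\partial_{x_2}$, this means that
\[
A_G=e^{it\frac{\mu''}2D^2}\,\mathbf a_{h,\delta}\,\chi(D/R)\,e^{-it\frac{\mu''}2D^2},\qquad\text{so}\qquad\Tr(A_G\Gamma^2)=\Tr\bigl(\mathbf a_{h,\delta}\,\chi(D/R)\,\Gamma^2_t\bigr).
\]

By \eqref{eq:V}, Lemma \ref{lem:fast} applies to the remaining part $(1-\chi(\zeta/R))f_\hbar$. Adding the two parts and using Proposition \ref{prop:key}, we obtain
\[
\Bigl|\int\theta(t)\Bigl(\int a_f\,d\gamma_{n,t}-\int\Tr\bigl(\mathbf a_{h,\delta}\,\chi(D/R)\,\Gamma_t^2\bigr)d\gamma^2\Bigr)dt\Bigr|\leq\epsilon\bigl(\tfrac12|\mu''|R\bigr).
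\]
As $R\to\infty$, the contractions $\chi(D/R)$ tend strongly to the identity. The trace therefore tends boundedly to $\Tr(\mathbf a_{h,\delta}\Gamma_t^2)=\int\mathbf a_{h,\delta}(x_2)K_t(h,\delta;x_2,x_2)\,dx_2$. Hence, for almost every $t$, the restriction of $\gamma_{n,t}$ to $\Eng\times O$ is the measure on the right of \eqref{eq:two}. That measure is carried by $C_{\nu_0}\subset\Eng\times O$, which proves \eqref{eq:two}. \qed

\section{Application: obstruction to dispersion}\label{sec:obs}

\subsection{A family that stays on an abnormal line}
By \cite[Theorem 1.2]{HL}, the function $\tmu_1$ has exactly one critical point $\nu_0$, and it is non-degenerate. Choose unit vectors $g\in L^2(\R)$ and $v\in L^2(\R^2)$ with $\hat g,\hat v\in C_c^\infty$. Define the unit vector $\psi_0^\hbar$ by $(\psi_0^\hbar)_m=0$ for $m\geq2$ and
\[
(\psi_0^\hbar)_1(\eta)=\hat g(\zeta(\eta))\;\hbar^{3/2}\,\hat v\bigl(\hbar^{3/2}(\eta_3,\eta_4-\hbar^{-3})\bigr).
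\]
Let $\psi^\hbar(t)=e^{it\Delta_\Eng}\psi_0^\hbar$, and extract a time-averaged semiclassical measure. The factor in $\eta''$ is the Fourier transform of a Euclidean wave packet at scale $\varepsilon=\hbar^3$, centred at $h''=0$ and $p=(0,1)$. In Lemma \ref{lem:wigner} we thus find that $\gamma^2$ is the Dirac mass at $(h,\delta)=(0,1)$ and that $\Gamma^2=(\cdot,g)g$. By Theorem \ref{thm:two}, $\gamma_{1,t}$ is the measure $|g_t(x_2)|^2dx_2$ on the line $\{(\Exp(x_2X_2),z_0)\}$, where
\[
g_t=e^{it\frac{\mu''}2\partial_{x_2}^2}g,\qquad z_0=(1,\nu_0).
\]
Each $g_t$ is real-analytic and not identically zero, so $|g_t|>0$ almost everywhere.

Let $A$ be $|\Delta_\Eng|^{s/2}$ or $|X_2|^s$ with $s>0$, or the identity with $s=0$. Let $A(z)$ be respectively $H(z)^{s/2}$, $|\beta+\frac\delta2\xi^2|^s$, or the identity. On the support of $(\psi_0^\hbar)_1$ we have $z_\hbar(\eta)\to z_0$ uniformly. So if $b\in C_c(Z)$ equals $1$ near $z_0$, then for small $\hbar$
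\[
\hbar^sA\psi^\hbar(t)=M_\hbar(B)\psi^\hbar(t),\qquad B(z)=b(z)A(z)\Pi_1(z).
\]
The rank-one field $B$ is continuous, by the decay of the eigenfunctions. Lemma \ref{lem:test} and Theorem \ref{thm:two}(i) now give, for $a\in C_c(\Eng)$,
\begin{equation}\label{eq:line}
\hbar^s\int_0^T\bigl(aA\psi^\hbar(t),\psi^\hbar(t)\bigr)dt\longrightarrow c_A\int_0^T\!\!\int_\R a(\Exp(x_2X_2))\,|g_t(x_2)|^2\,dx_2\,dt,
\end{equation}
where $c_A=(A(z_0)\varphi_1(z_0),\varphi_1(z_0))>0$.

\subsection{Proof of Theorem \ref{thm:three}}
By left invariance, we may assume $0\in\Omega$. Each of the estimates would extend to the data $\psi_0^\hbar$. Indeed, if $u_j\in C_c^\infty(\Eng)$ tends to $\psi_0^\hbar$ in $L^2$, then $Ae^{it\Delta_\Eng}u_j\to A\psi^\hbar(t)$ in the sense of distributions, because $A$ is self-adjoint and its domain contains $C_c^\infty(\Eng)$. The norms in question are lower semicontinuous for this convergence.

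Take $a\in C_c(\Omega,[0,1])$ with $a(0)>0$. The limit in \eqref{eq:line} is then positive. If (ii) held, the left side of \eqref{eq:line} would be $O(\hbar^s)$, which is a contradiction.

If (i) held, H\"older's inequality and $\|\psi^\hbar(t)\|=1$ would give
\[
\int_0^T\bigl(a\psi^\hbar(t),\psi^\hbar(t)\bigr)dt\leq\int_0^T\|\psi^\hbar(t)\|_{L^2(\supp a)}\,dt\leq C\,T^{1-\frac1q}\,|\supp a|^{\frac12-\frac1p}.
\]
We can make $|\supp a|$ arbitrarily small without changing $a$ on the line $\Exp(\R X_2)$. This contradicts \eqref{eq:line} with $A$ the identity. \qed

\appendix
\section{The non-generic representations}\label{app}

This appendix is not used above. It discusses the two assertions about $\widehat\Eng\setminus Z$ that are added in \cite[Section 3.3]{B}, for $\tau=1$.

The first is that $\Gamma_t$ commutes with the symbol $H$ of $-\Delta_\Eng$ on the whole dual. This is true, by the usual argument \cite{FF3,B}, which we recall. For $\sigma\in\cA_0$, the Leibniz rule gives
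\[
[\Op_\hbar(\sigma),-\hbar^2\Delta_\Eng]=\Op_\hbar([\sigma,H])+O(\hbar).
\]
An integration by parts in time then shows that $\int\Tr([\sigma,H]\Gamma_t)\,d\gamma_t=0$ for almost every $t$. For $\chi\in C_c^\infty(\R)$, the operator $\chi(-\Delta_\Eng)$ has a Schwartz convolution kernel \cite{Hul}, so we may replace $\sigma$ by $\chi(H)\sigma\chi(H)$. An operator-valued measure is determined by its action on $\cA_0$. Hence $[H,\chi(H)\Gamma_t\chi(H)]=0$ almost everywhere, for $\chi$ in any countable family, and the commutation follows.

The second assertion is a propagation law. It states in particular that the part of the measure carried by the characters $\pi^{(0,\alpha)}(x)=e^{i(\alpha_1x_1+\alpha_2x_2)}$ is transported along $\alpha_1X_1+\alpha_2X_2$, with $\alpha$ fixed. This fails for Euclidean wave packets that follow a curved normal geodesic. Take
\[
\psi_0^\hbar(x)=(\pi\hbar)^{-1}e^{-|x|^2/(2\hbar)}e^{i(x_1+x_3)/\hbar}.
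\]
Euclidean Wigner measures are transported by the Hamiltonian flow of the principal symbol \cite{GMMP,Z}, which here is $p_1^2+(p'\cdot\omega(x_1))^2$. So the Wigner measure of $\psi^\hbar(t)$ at scale $\hbar$ is the unit mass at the point $(x(t),p(t))$ of the trajectory starting from $x=0$, $p=(1,0,1,0)$. Along this trajectory $p'=(0,1,0)$, $x_1=\sin2t$ and $p_1=\cos2t$. Therefore, up to $o(1)$ in $L^2$, $\psi^\hbar(t)$ is concentrated at $x(t)$ and is an approximate eigenvector of $\hbar X_1$, $\hbar X_2$, $\hbar^2X_3$, $\hbar^3X_4$, with eigenvalues $i\cos2t$, $i\sin2t$, $0$, $0$.

Put $\alpha(t)=(\cos2t,\sin2t)$. Right translation by $\hbar\cdot y$ then multiplies $\psi^\hbar(t)$ by $\pi^{(0,\alpha(t))}(y)$, up to $o(1)$ in $L^2$. By dominated convergence in $y$,
\[
\bigl(\Op_\hbar(\sigma)\psi^\hbar(t),\psi^\hbar(t)\bigr)\longrightarrow\sigma\bigl(x(t),\pi^{(0,\alpha(t))}\bigr),\qquad\sigma\in\cA_0 .
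\]
Thus $\gamma_t$ is the Dirac mass at $(x(t),\pi^{(0,\alpha(t))})$. Its marginal in $\alpha$ depends on $t$, which the stated transport equation forbids.

\end{document}
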